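\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\fu}{{\mathfrak u}}
\newcommand{\fm}{{\mathfrak m}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title[Real quantum Schubert calculus in types A and D]
{The Schubert calculus of ordinary and orthogonal Grassmannians is real in
every genus and degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct real vector bundles and real orthogonal bundles with flags, on
curves of any genus, for which every Schubert problem counting subbundles,
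respectively maximal isotropic subbundles, has only real solutions.
The degree and the Schubert conditions are arbitrary, and the construction
works over every local field.
\end{abstract}

\maketitle

A question of Fulton~\cite{Fu} concerns the number of real solutions that an
enumerative problem can have.
On a Grassmannian, Sottile~\cite{So99} showed that all solutions can be real
when all but two of the Schubert conditions are special.
Vakil~\cite{Va} extended this to arbitrary conditions.
Mukhin, Tarasov, and Varchenko~\cite{MTV1,MTV2} proved that any flags
osculating a rational normal curve at distinct real points will do, and Karp
and Purbhoo~\cite{KP} treated divisors given by secant flags.
Purbhoo~\cite{Pu} proved the osculating theorem for the orthogonal
Grassmannian.
These results count points.
The quantum Schubert calculus~\cite{Ber,KT} counts curves.
For rational curves in an ordinary Grassmannian, Sottile~\cite{So00} obtained
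reality when all but two conditions are divisors, and asked about the
remaining cases.

We prove reality for arbitrary conditions on both ordinary and orthogonal
Grassmannians, in every genus and every degree.
In positive genus we count sections of a Grassmann bundle.
This needs no lower bound on the degree, and it includes the problem of
counting maximal subbundles~\cite{Ho}.
One choice of curve, bundle, and flags serves for all problems at once.
The classical Schubert calculus is the case of genus zero and degree zero.

\section*{Quantum Schubert conditions}

Fix $n\geq 2$.
We treat two cases together, both defined over $\Z$.
\smallskip

\noindent{\it Type A.}
Here $N=n$, $G=GL_n$, and $X$ is the Grassmannian of $p$-planes in $N$-space,
for any $0<p<n$.
Set $\kappa=n$.
\smallskip

\noindent{\it Type D.}
Here $N=2n$, and $G$ is the special orthogonal group of
$q(x)=\sum_{l\leq n}x_lx_{l'}$, where $l'=N+1-l$.
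The variety $X$ is either of the two families of $n$-planes on which $q$
vanishes.
Set $p=n$ and $\kappa=n-1$.
\smallskip

Let $B\subset G$ be the upper triangular subgroup.
A flag is a point $F$ of $G/B$.
It determines subspaces $F_1\subset\cdots\subset F_{n-1}$ and, for each
Schubert condition $w$, a Schubert variety $\sigma_w(F)\subset X$ of
codimension $|w|$.

A {\it configuration} consists of a connected projective curve $C$ of
arithmetic genus $g$ with at worst nodes, distinct smooth points
$z_1,\ldots,z_r\in C$, a $G$-bundle $E$ on $C$, and flags $F^i$ in the fibers
$E_{z_i}$.
We regard $E$ as a vector bundle of rank $N$.
A {\it Schubert problem} is a choice of $X$, an integer $d$, and conditions
$w_1,\ldots,w_r$ with
\begin{equation}\label{eq:dim}
  |w_1|+\cdots+|w_r|\ =\ \kappa d+p\deg E+(1-g)\dim X .
\end{equation}
Its solutions are the subbundles $\cS\subset E$ of degree $-d$, with fibers
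in $X$, such that $\cS_{z_i}\in\sigma_{w_i}(F^i)$ for each $i$.
The problem is {\it transverse} if the scheme of solutions is finite and
geometrically reduced.
When $E$ is trivial, the solutions are maps $C\to X$, of degree $d$ in type A
and $d/2$ in type D.

The topological type of a smooth real curve with marked real points is that
of the marked surface $C({\mathbb C})/\mathrm{conj}$.
By the topological type of $E$ we mean that of the complex bundle, given by
its degree in type A and its second Stiefel--Whitney class in type D.

\begin{thm}\label{thm:main}
Let $G$ be of type A or D.
Prescribe the topological type of a smooth real curve having real points,
$r\geq 0$ of which are marked, and the topological type of a $G$-bundle.
Then there is a real configuration of these types for which every Schubert
problem is transverse, has as many solutions as it does for a general complex
configuration, and has only real solutions.

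If $g=0$ and the bundle is topologically trivial, then $E$ may be taken to be
the trivial bundle.
\end{thm}

As in~\cite{So99}, we introduce parameters one at a time, each much smaller
than the last.
However, we do not identify the limiting cycles.
We prove transversality in every characteristic, and deduce reality from the
simple connectedness of $\Spec\Z$.
The use of nilpotent Higgs fields to detect failures of transversality comes
from Laumon's work on very stable bundles~\cite{La}.
Transversality in every characteristic for {\it general} flags, in type A and
genus zero, is due to Belkale~\cite[Proposition~14.1]{Be}.

Let $V$ be $N$-space, with basis $e_1,\ldots,e_N$, and let
$\fg\subset\mathrm{End}(V)$ be the Lie algebra of $G$.
In type D we have $\fg=\bigwedge^2V$, where $x\wedge y$ acts by
$z\mapsto\langle y,z\rangle x-\langle x,z\rangle y$ and
$\langle\ ,\ \rangle$ is the polar form of $q$.
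Thus in both types $\fg$ is self-dual, even in characteristic 2.
Let $\fn$ consist of the strictly upper triangular elements of $\fg$, and set
$\fn(F)=\gamma\fn\gamma^{-1}$ for $F=\gamma B$.
The cotangent space of $X$ at $S$ is the subspace
$T^*_S=\mathrm{Hom}(V/S,S)$ of $\fg$ in type A, and $T^*_S=\bigwedge^2S$ in
type D.
The Schubert cell of $F$ through $S$ has conormal space $T^*_S\cap\fn(F)$.

Call $b\in\fg$ {\it null} if $b^2=0$ in type A, and if $q$ vanishes on the
image of $b$ in type D.
In either case $b^2=0$, and all elements of $T^*_S$ are null.
A {\it null Higgs field} on a configuration is a section of
$\fg(E)\otimes\omega_C(z_1+\cdots+z_r)$ whose values are null and whose
residue at each $z_i$ lies in $\fn(F^i)$.
The configuration is {\it admissible} if it has no nonzero null Higgs field
over the algebraic closure of the ground field.

\begin{prop}\label{prop:etale}
In a projective family of configurations over a Noetherian scheme, the
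admissible ones form an open subset of the base.
The scheme of solutions of any Schubert problem is finite and \'etale over
this subset.
\end{prop}

\noindent{\bf Proof. }
The null Higgs fields form a closed cone in a linear scheme over the base.
Its projectivization is proper, and this gives openness.

Properness follows from a count in the manner of Bertram's moving
lemma~\cite{Ber}.
Suppose $S,S'\in X$ meet in dimension $p-\delta$ with $\delta>0$, and lie in
Schubert cells of codimensions $c$ and $c'$ for a flag $F$.
Then
\begin{equation}\label{eq:ineq}
  \dim (T^*_S\cap T^*_{S'})\ >\ \dim X-\kappa\delta
  \qquad\mbox{and}\qquad c'\ >\ c-\kappa\delta .
\end{equation}
Indeed, the two sides of the first inequality differ by $\delta^2$ in type A
and by $\binom{\delta}{2}$ in type D, where $\delta$ is even.
For the second, $c$ differs from $\sum_{j=1}^{n-1}\dim(S\cap F_j)$ by a
constant.
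Replacing $S$ by $S'$ lowers each term by at most $\delta$, and in type D it
lowers the first term by at most $1<\delta$.

The solutions form a locally closed subscheme of a Quot scheme, and we apply
the valuative criterion.
Take a solution over the fraction field of a discrete valuation ring, and let
$\cS_0\subset E$ be its flat limit on the geometric special fiber $C$, which
we assume admissible.
Then $\chi(\cS_0)=-d+p(1-g)$.
At the generic points of $C$, the sheaf $\cS_0$ is a subbundle with fibers in
$X$.
It therefore determines such a subbundle $\cS'$ on the normalization
$\widetilde C$, say of degree $-d'$.
Let $S'_x,S''_x$ be the two fibers of $\cS'$ over a node $x$, and let
$p-\delta_x$ be the dimension of their intersection.

The saturation of $\cS_0$ in $E$ is the kernel of the surjection from the
pushforward of $\cS'$ to $\bigoplus_x(S'_x+S''_x)$.
If $\cS_0$ has colength $\ell$ in its saturation, then comparing Euler
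characteristics gives
$$
  d\ =\ d'+\ell+\sum_x\delta_x .
$$
Let $\ell_i$ be the part of $\ell$ supported at $z_i$, and let $c_i$ be the
codimension of the cell containing $\cS'_{z_i}$.
The fibers at $z_i$ of the given solution have a limit
$S_i\in\sigma_{w_i}(F^i)$.
Both $S_i$ and $\cS'_{z_i}$ contain the image of $\cS_0$ in $E_{z_i}$, which
has dimension at least $p-\ell_i$.
By~(\ref{eq:ineq}), $c_i\geq|w_i|-\kappa\ell_i$, and this is strict when
$\ell_i>0$.

Let $T$ be the bundle on $\widetilde C$ of tangent spaces to $X$ along
$\cS'$.
It has degree $\kappa d'+p\deg E$.
Let $\cK$ be the sheaf on $C$ of sections of $T^*\otimes\omega_{\widetilde C}$
that may have simple poles at the $z_i$, with residues in $\fn(F^i)$, and at
the two points over each node $x$, with opposite residues in $\fg(E)_x$.
Riemann--Roch and~(\ref{eq:dim}) give
\begin{eqnarray*}
 \chi(\cK)&=&-\chi(T)+\sum_ic_i+\sum_x\dim(T^*_{S'_x}\cap T^*_{S''_x})\\
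 &=&\Bigl[\kappa\ell+\sum_i(c_i-|w_i|)\Bigr]\\
 &&\quad+\ \sum_x\Bigl[\dim(T^*_{S'_x}\cap T^*_{S''_x})-\dim X
   +\kappa\delta_x\Bigr].
\end{eqnarray*}
Each bracket is nonnegative.
Global sections of $\cK$ are null Higgs fields, so $H^0(\cK)=0$ and
$\chi(\cK)\leq0$.
Hence $\ell=0$, every $\delta_x=0$, and $c_i=|w_i|$.
Thus $\cS_0$ is a solution, which proves properness.

Applied to a constant family, this also shows that any solution meets each
$\sigma_{w_i}(F^i)$ in its open cell and has $H^0(\cK)=H^1(\cK)=0$.
Its tangent and obstruction spaces are $H^0$ and $H^1$ of the sheaf of
vertical vector fields along it that are tangent to these cells at the $z_i$.
That sheaf is Serre dual to $\cK$.
So both spaces vanish, and the scheme of solutions is \'etale.
\qed\medskip

Set $R_0=\Z$ and $R_j=R_{j-1}((t_j))=R_{j-1}[[t_j]][t_j^{-1}]$.
The argument for part~(2) below is a known one in the study of arithmetic
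fundamental groups; compare~\cite{Ih}.

\begin{prop}\label{prop:ring}
\mbox{ }
\begin{enumerate}
\item For $j\geq 1$ and any homomorphism from $R_j$ to a field $K$, some
valuation ring of $K$ contains the image of $R_{j-1}$ and has the image of
$t_j$ in its maximal ideal.
\item Every finite \'etale cover of $\Spec R_j$ is a disjoint union of
sections.
\end{enumerate}
\end{prop}

\noindent{\bf Proof. }
Write $A=R_{j-1}$ and $t=t_j$.
Since $t$ lies in the Jacobson radical of $A[[t]]$, it is not a unit in the
image of $A[[t]]$ in $K$.
Chevalley's extension theorem gives~(1).

For $j=0$, part~(2) is Minkowski's theorem.
We continue by induction.
The ring $A$ is a regular domain of characteristic zero, so a connected
Galois \'etale cover of $\Spec A((t))$ is tamely ramified along the regular
divisor $t=0$ of $\Spec A[[t]]$, say with index $e$.
Abhyankar's lemma~\cite[XIII, \S5]{SGA} states that, \'etale locally at each
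point of such a divisor, the cover is a disjoint union of covers $y^e=t$,
with $e$ invertible at that point.
As $\Spec A$ has points of every characteristic, $e=1$.
The cover thus extends to a finite \'etale cover of $\Spec A[[t]]$.
By completeness this is determined by its restriction to $\Spec A$, so it is
trivial.
\qed

\section*{Three flags}

Write $b_+$ and $b_-$ for the strictly upper and lower triangular parts of
$b\in\fg$; they lie in $\fg$.
Call $\gamma\in G(K)$ {\it good} if, over the algebraic closure of $K$, there
is no nonzero $b\in\gamma\fn\gamma^{-1}$ with zero diagonal such that $b$ and
$b_-$ are both null.
We construct good elements by induction on $n$.

Let $G'\subset G$ be the group of the same type with $n-1$ in place of $n$.
It acts on the span $V'$ of $e_1,\ldots,e_{N-1}$ in type A, and of
$e_2,\ldots,e_{N-1}$ in type D.
Then $\fn=\fn'\oplus\fu$, where $\fu$ is $\{y\otimes e_N^*\mid y\in V'\}$ in
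type A and $\{y\wedge e_1\mid y\in V'\}$ in type D.
Both $G'$ and the diagonal torus normalize $\fu$.
Set
$$
  \tau(t)\ =\ \diag(t^{1-N},t^{3-N},\ldots,t^{N-1})\ \in\ G .
$$
Call a lower unitriangular $u\in G$, defined over some ring, {\it suitable}
if the following holds.
In type A, the last row of $u^{-1}$ is $(1,\ldots,1)$.
In type D, with $v=ue_1$, the sum $\sum_{l\in I}v_lv_{l'}$ is a unit for
every nonempty interval $I\subsetneq\{1,\ldots,n\}$.

\begin{lem}\label{lem:key}
Let $(\cO,\fm)$ be a valuation ring of an algebraically closed field $K$, and
let $\tau=\tau(t)$ with $0\neq t\in\fm$.
If $u\in G(\cO)$ is suitable and the reduction of $\gamma'\in G'(\cO)$ is
good, then $\gamma=\tau u\tau^{-1}\gamma'$ is good.
\end{lem}

\noindent{\bf Proof. }
A bar denotes reduction modulo $\fm$.
Write $x^\tau=\tau^{-1}x\tau$, so that $(x^\tau)_{lm}=t^{2(m-l)}x_{lm}$.
The matrix $u_t=\tau u\tau^{-1}$ is integral and reduces to the identity.

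Suppose that $b\neq0$ violates the goodness of $\gamma$.
Write $u_t^{-1}bu_t=\beta+\nu$ with $\beta\in\gamma'\fn'\gamma'^{-1}$ and
$\nu\in\fu$.
Then $\beta$ is null and $\nu\beta=0$.
In type A this is clear from the block form.
In type D, let $\nu=y\wedge e_1$.
The image of $\beta+\nu$ contains $y$ and the vectors
$\beta x-\langle y,x\rangle e_1$ for $x\in V'$, so
$q(\beta x)=\langle y,\beta x\rangle=0$, as required.

Set $b_0=u_t\beta u_t^{-1}$, $b_1=u_t\nu u_t^{-1}$, and $a=b_-$.
Then $b=b_0+b_1$, both $a$ and $b_0$ are null, $b_1b_0=0$, and
$b_1^\tau\in u\fu u^{-1}$.
Scale $b$ so that $b_0$ and $b_1^\tau$ are integral and do not both reduce to
zero.
Let $c$ be the reduction of $b_1^\tau$.
Let $\eta$ be the diagonal part of $b_0$, so that $-\eta$ is that of $b_1$,
and set
$$
  \Psi\ :=\ b_0-a\ =\ (b_0)_++\eta-(b_1)_- .
$$
Both $(b_1)_-$ and $(b_0^\tau)_+$ have entries in $\fm$.
Hence $a$, $\Psi$, and $\Psi^\tau$ are integral, and
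\begin{equation}\label{eq:red}
  \bar a=(\bar b_0)_-,\qquad \bar\Psi=\bar\eta+(\bar b_0)_+,\qquad
  \Phi:=\overline{\Psi^\tau}=\bar\eta-c_-=c_+-c .
\end{equation}

\noindent{\bf Claim}: $\bar\eta=0$.
\smallskip

Otherwise let $l$ be the largest index with $\bar\eta_l\neq0$.
Factor the characteristic polynomial of $\Psi$ into monic polynomials
$f_0f_1$, where the roots of $f_0$ lie in $\fm$ and those of $f_1$ are units.
Let $W=\ker f_1(\Psi)$.
Since $f_0$ and $f_1$ generate the unit ideal over $\cO$, the spectral
projection onto $W$ lies in $\cO[\Psi]$.
So the reduction $\bar W$ of $W\cap\cO^N$ is the sum of the generalized
eigenspaces of $\bar\Psi$ with nonzero eigenvalue.
As $\bar\Psi$ is upper triangular,
$\bar W\subset\mathrm{span}(e_1,\ldots,e_l)$, and
$Y=\bar W\cap\mathrm{span}(e_1,\ldots,e_{l-1})$ is a proper
$\bar\Psi$-stable subspace of $\bar W$.

From $a^2=b_0^2=0$ we obtain
$$
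  \Psi^2\ =\ \Psi b_0+b_0\Psi\qquad\mbox{and}\qquad
  b_0\Psi^2\ =\ -b_0ab_0\ =\ \Psi^2b_0 .
$$
The second identity shows that $b_0$ preserves $W$, since $W$ is the sum of
the generalized eigenspaces of $\Psi^2$ with unit eigenvalue.
The first shows that $\bar b_0\bar W\not\subset Y$, since
$\bar\Psi^2\bar W=\bar W$.
There is therefore a vector $x\in b_0(W\cap\cO^N)$ whose coordinate $x_l$ is
a unit.
It satisfies $f_1(\Psi)x=0$ and $b_1x=0$.

Scale $\tau^{-1}x$ to be integral with nonzero reduction $\xi$.
For $m<l$, the ratio of its $m$th coordinate to its $l$th is
$t^{2(l-m)}x_m/x_l\in\fm$.
Thus $\xi\in\mathrm{span}(e_l,\ldots,e_N)$, and we also have
$\bar f_1(\Phi)\xi=0$ and $c\xi=0$.
The lower triangular matrix $\Phi$ preserves this span and has eigenvalues
$\bar\eta_l,0,\ldots,0$ on it.
Since $\bar f_1(0)\neq0$, it follows that $\Phi\xi=\bar\eta_l\xi$.
By~(\ref{eq:red}), $c_+\xi=\bar\eta_l\xi$.
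This is impossible, as $c_+$ is nilpotent, and the claim is proved.
\medskip

Now $\bar b_0=\bar\beta$ lies in $\bar\gamma'\fn'\bar\gamma'^{-1}$ and has
zero diagonal, and both $\bar b_0$ and $(\bar b_0)_-=\bar a$ are null.
Since $\bar\gamma'$ is good, $\bar b_0=0$.
Hence $c$ is a nonzero element of $\bar u\fu\bar u^{-1}$ with zero diagonal.
In type A each row of an element of $\bar u\fu\bar u^{-1}$ is constant, and
we have a contradiction.

In type D, let $v=ue_1$.
The vector $\tau v$ is a multiple of $u_te_1$, so $b_0$ annihilates it and
$\Psi\tau v\in\mathrm{im}\,a$.
Moreover $\Psi$ maps $\mathrm{im}\,a$ into $\mathrm{im}\,b_0$, and
$\mathrm{im}\,b_0$ into $\mathrm{im}\,a$.
Therefore $q(\Psi^h\tau v)=0$ for all $h\geq1$.
Applying $\tau^{-1}$ and reducing gives
\begin{equation}\label{eq:singular}
  q\bigl((c_-)^h\,\bar v\bigr)\ =\ 0\qquad\mbox{for all }h\geq 1 .
\end{equation}

All coordinates of $\bar v$ are nonzero, as $u$ is suitable.
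Write $c=s\wedge\bar v$ with $s_l=\theta_l\bar v_l$, so that
$c_{lm}=(\theta_l-\theta_{m'})\bar v_l\bar v_{m'}$.
The vanishing of the diagonal means that $\theta_l=\theta_{l'}$, and
$c\neq0$ means that $\theta$ is not constant.
Let $I_{-h},\ldots,I_0,\ldots,I_h$ be the maximal intervals on which $\theta$
is constant, in increasing order.
Then $h\geq1$ and $n,n+1\in I_0$.
Let $\vartheta_j$ be the value of $\theta$ on $I_j$, and set
$P_j=\sum_{l\in I_j}\bar v_le_l$.
We have
$$
  c_-P_j\ =\ \Bigl(\sum_{m\in I_j}\bar v_m\bar v_{m'}\Bigr)
  \sum_{i>j}(\vartheta_i-\vartheta_j)P_i .
$$
For $j<0$ the coefficient of $P_{j+1}$ is nonzero, by suitability.
As $\bar v=\sum_jP_j$, the vector $(c_-)^h\bar v$ is a combination of
$P_0,\ldots,P_h$ in which $P_0$ has a coefficient $\alpha\neq0$.
Then
$$
  q\bigl((c_-)^h\bar v\bigr)\ =\
  \alpha^2\sum_{l\in I_0,\ l\leq n}\bar v_l\bar v_{l'}\ \neq\ 0,
$$
again by suitability.
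This contradicts~(\ref{eq:singular}).
\qed

\begin{prop}\label{prop:good}
There is an element $\gamma_n\in G(\Z[t_1^{\pm1},\ldots,t_n^{\pm1}])$ which is
good under every homomorphism from $R_n$ to a field.
\end{prop}

\noindent{\bf Proof. }
There is a $u_n\in G(\Z[t_1])$ which is suitable over $R_1$.
This is clear in type A.
In type D, put $y_0=y_n=0$ and $y_i=t_1^i$ for $0<i<n$, and define $v$ by
$v_i=1$ and $v_{i'}=y_i-y_{i-1}$ for $1\leq i\leq n$.
Then $q(v)=0$, and the sums over proper intervals have the form $\pm t_1^i$
or $t_1^j-t_1^i$ with $i<j$, which are units in $R_1$.
Take $u_ne_1=v$, $u_ne_N=e_N$, and $u_nx=x-\langle x,v\rangle e_N$ for
$x\in V'$.

Set $\gamma_1=1$, which is good because $\fn=0$ when $n=1$, and set
$\gamma_n=\tau(t_n)u_n\tau(t_n)^{-1}\gamma_{n-1}$.
Given a homomorphism from $R_n$ to an algebraically closed field, choose a
valuation ring by Proposition~\ref{prop:ring}~(1).
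Its residue field is an $R_{n-1}$-algebra, so the reduction of $\gamma_{n-1}$
is good by induction.
Lemma~\ref{lem:key} applies.
\qed\medskip

\noindent{\bf Proof of Theorem~\ref{thm:main}. }
We first build a nodal configuration over
$A=\Z[t_1^{\pm1},\ldots,t_{n+1}^{\pm1}]$.
Take a connected trivalent graph of genus $g$ with $r$ legs for
$z_1,\ldots,z_r$ and at least one auxiliary leg.
For each vertex take $\PP^1$ with the trivial bundle.
Assign to its three half-edges $\epsilon$ the points $0,\infty,1$ and the
elements $\gamma_\epsilon=1,\omega,\gamma_n$, respectively, where
$\omega\in G(\Z)$ represents the longest element of the Weyl group.
A leg $\epsilon$ gives a marked point with flag $\gamma_\epsilon B$.
For an edge $(\epsilon,\epsilon')$, identify the two points, and identify the
fiber at $\epsilon$ with that at $\epsilon'$ by
$$
  \gamma_{\epsilon'}\,\omega\,\tau^{-1}\gamma_\epsilon^{-1},
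  \qquad\mbox{where }\tau=\tau(t_{n+1}).
$$

\noindent{\bf Claim}:
This configuration is admissible under every homomorphism from $R_{n+1}$ to
an algebraically closed field.
\smallskip

A null Higgs field is determined by its residues $\rho_\epsilon$.
These are null, and they sum to zero at each vertex.
Suppose they are not all zero.
Choose a valuation ring by Proposition~\ref{prop:ring}~(1), and scale so that
all $\rho_\epsilon$ are integral and some $\bar\rho_\epsilon\neq0$.
Put $x_\epsilon=\gamma_\epsilon^{-1}\rho_\epsilon\gamma_\epsilon$.
For a leg, $x_\epsilon\in\fn$.
For an edge, $x_{\epsilon'}=-\omega x_\epsilon^\tau\omega^{-1}$, so
$x_\epsilon$ and $x_\epsilon^\tau$ are both integral.
Their reductions are then upper and lower triangular, respectively, and are
nilpotent.
Thus $\bar x_\epsilon\in\fn$ for every half-edge.

At each vertex, therefore, $\bar\rho_0$ is strictly upper triangular,
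$\bar\rho_\infty$ is strictly lower triangular, and
$b=\bar\rho_1=-\bar\rho_0-\bar\rho_\infty$ lies in
$\bar\gamma_n\fn\bar\gamma_n^{-1}$.
Here $b$ has zero diagonal, and $b$ and $b_-=-\bar\rho_\infty$ are null.
Proposition~\ref{prop:good} gives $b=0$, so all three reduced residues vanish.
This contradiction proves the claim.
\medskip

The bundle just built is topologically trivial.
To obtain the other types, modify it at an auxiliary point, with local
coordinate $z$ and in a frame making the flag standard.
Use $z^m\diag(z^{-1},\ldots,z^{-1},1,\ldots,1)$ in type A, and
$\diag(z^{-1},1,\ldots,1,z)$ in type D.
A Higgs field that is regular there on the new bundle has at most a simple
pole on the old one, with residue in $\fn$.
(In type D the $(1,N)$ entry of every element of $\fg$ is zero.)
So the claim still holds after we make this modification and forget the
auxiliary points.

Let $U\subset\Spec A$ be the admissible locus.
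By the claim, $\Spec R_{n+1}$ maps to $U$.
There are finitely many Schubert problems, since~(\ref{eq:dim}) determines
$d$.
By Proposition~\ref{prop:etale}, the disjoint union $Z$ of their solution
schemes is finite and \'etale over $U$.
So is the scheme $U'$ of numberings of the points in the fibers of $Z$.
By Proposition~\ref{prop:ring}~(2), $U'$ has a point over $R_{n+1}$, and hence
over the orderable field $\R((t_1))\cdots((t_{n+1}))$.
By Tarski's transfer principle it has a real point.
This is an admissible real nodal configuration all of whose solutions are
real.

Pointed nodal curves, $G$-bundles on them, and flags all deform without
obstruction.
Our configuration thus lies in a real family over a smooth base, in which
the nodes have local equations $xy=s_j$ and the $s_j$ are part of a coordinate
system.
By Proposition~\ref{prop:etale} and the implicit function theorem, all nearby
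real configurations are admissible, with every problem transverse and every
solution real.
Choose one with all $s_j\neq0$.
The smooth complex configurations with given $g$, $r$, and type of bundle
form an irreducible stack.
The number of solutions is constant on its admissible open subset, so ours
has the general number.

The surface $C({\mathbb C})/\mathrm{conj}$ consists of a disc for each vertex
and a band for each edge, and the sign of $s_j$ decides whether the
corresponding band is twisted.
Every compact connected surface with nonempty boundary and sufficiently many
marked boundary points has such a decomposition.
So the graph and the signs can be chosen to give the prescribed type.

Finally, if $g=0$ and no modification was made, the bundle on the nodal curve
is trivial.
Its trivialization extends to nearby fibers, as $H^1(C,\cO_C)=0$.
\qed\medskip

\noindent{\bf Remark. }
The osculating flags of~\cite{So99} need not be admissible.
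The planes osculating a twisted cubic at three points meet in a point of the
plane spanned by those points.
This gives a line in the Grassmannian of 2-planes in 4-space that meets three
Schubert varieties of total codimension 9, although maps of degree one depend
on only 8 parameters.

\section*{Consequences}

In genus zero, Theorem~\ref{thm:main} concerns the numbers computed by the
small quantum cohomology rings of~\cite{Ber,KT}.
In type A it contains an answer to the question at the end of~\cite{So00}.
By Proposition~\ref{prop:etale}, its conclusion persists under small real
deformations.

\begin{cor}
Let $X$ be an ordinary Grassmannian or a maximal orthogonal Grassmannian.
For every $r$ there is a nonempty open set, in the classical topology, of
real points $z_1,\ldots,z_r\in\PP^1$ and real flags $F^1,\ldots,F^r$ with the
following property.
For all degrees and all conditions $w_i$ of expected dimension zero, the maps
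$f\colon\PP^1\to X$ with $f(z_i)\in\sigma_{w_i}(F^i)$ are finite in number,
have multiplicity one, and are real.
\end{cor}

At the other extreme is $r=0$.
Suppose that $\kappa d+p\deg E=(g-1)\dim X$.
A subbundle of degree greater than $-d$ with fibers in $X$ would have
$\chi(\cK)>0$, so an admissible bundle has none.
In type A the solutions are thus the maximal subbundles counted by
Holla~\cite{Ho}; when $p=1$ there are $n^g$ of them.

\begin{cor}
In every genus there is a real curve with a real vector bundle, of any given
rank and degree, whose maximal subbundles are all real in each rank for which
their expected dimension is zero.
The same holds for isotropic subbundles of rank $n$ in an $SO_{2n}$-bundle of
either topological type.
\end{cor}

The hypothesis in Theorem~\ref{thm:main} that the curve has real points cannot
be dropped.
When $g=3$, a general bundle of rank 2 and degree 0 has eight line subbundles
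of degree $-1$, and a real curve without real points has no real line bundle
of odd degree.

Vakil's theorem also holds over the $p$-adic numbers~\cite{Va}, and so does
ours.

\begin{thm}
Let $k$ be a local field of any characteristic.
For $G$ of type A or D and any $g$ and $r$, there is a smooth configuration
over $k$ for which every Schubert problem is transverse with all solutions
defined over $k$.
\end{thm}

\noindent{\bf Proof. }
The scheme $U'$ above has a point over $k((t_1))\cdots((t_{n+1}))$.
Local fields and Laurent series fields are large, and a variety over a large
field $L$ that has an $L((t))$-point has an
$L$-point~\cite[Proposition~1.1]{Pop}.
Hence $U'$ has a $k$-point.
The nodes may be smoothed as before, using the implicit function theorem
over $k$.
\qed\medskip

Our method does not reach Lagrangian Grassmannians or general flag manifolds.
For the first, the Lie algebra is not self-dual in characteristic 2.
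For the second, cotangent vectors need not have square zero.
We also choose the pointed curve, and we do not know whether
Theorem~\ref{thm:main} holds on every real curve having real points.

\begin{thebibliography}{99}

\bibitem{Be} P.~Belkale, {\it Quantum generalization of the Horn conjecture},
J. Amer. Math. Soc. {\bf 21} (2008), 365--408.

\bibitem{Ber} A.~Bertram, {\it Quantum Schubert calculus},
Adv. Math. {\bf 128} (1997), 289--305.

\bibitem{Fu} W.~Fulton, {\it Introduction to intersection theory in algebraic
geometry}, CBMS Regional Conf. Ser. in Math. 54, Amer. Math. Soc., 1984.

\bibitem{SGA} A.~Grothendieck and M.~Raynaud, {\it Rev\^etements \'etales et
groupe fondamental (SGA~1)}, Lecture Notes in Math. 224, Springer, 1971.

\bibitem{Ho} Y.~I.~Holla, {\it Counting maximal subbundles via Gromov--Witten
invariants}, Math. Ann. {\bf 328} (2004), 121--133.

\bibitem{Ih} Y.~Ihara, {\it Horizontal divisors on arithmetic surfaces
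associated with Bely\u\i\ uniformizations}, in The Grothendieck theory of
dessins d'enfants, London Math. Soc. Lecture Note Ser. 200, 1994, 245--254.

\bibitem{KP} S.~N.~Karp and K.~Purbhoo, {\it Universal Pl\"ucker coordinates
for the Wronski map and positivity in real Schubert calculus},
arXiv:2309.04645.

\bibitem{KT} A.~Kresch and H.~Tamvakis, {\it Quantum cohomology of orthogonal
Grassmannians}, Compos. Math. {\bf 140} (2004), 482--500.

\bibitem{La} G.~Laumon, {\it Un analogue global du c\^one nilpotent},
Duke Math. J. {\bf 57} (1988), 647--671.

\bibitem{MTV1} E.~Mukhin, V.~Tarasov, and A.~Varchenko, {\it The B. and M.
Shapiro conjecture in real algebraic geometry and the Bethe ansatz},
Ann. of Math. {\bf 170} (2009), 863--881.

\bibitem{MTV2} E.~Mukhin, V.~Tarasov, and A.~Varchenko, {\it Schubert calculus
and representations of the general linear group},
J. Amer. Math. Soc. {\bf 22} (2009), 909--940.

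\bibitem{Pop} F.~Pop, {\it Embedding problems over large fields},
Ann. of Math. {\bf 144} (1996), 1--34.

\bibitem{Pu} K.~Purbhoo, {\it Reality and transversality for Schubert calculus
in $OG(n,2n+1)$}, Math. Res. Lett. {\bf 17} (2010), 1041--1046.

\bibitem{So99} F.~Sottile, {\it The special Schubert calculus is real},
Electron. Res. Announc. Amer. Math. Soc. {\bf 5} (1999), 35--39.

\bibitem{So00} F.~Sottile, {\it Real rational curves in Grassmannians},
J. Amer. Math. Soc. {\bf 13} (2000), 333--341.

\bibitem{Va} R.~Vakil, {\it Schubert induction},
Ann. of Math. {\bf 164} (2006), 489--512.

\end{thebibliography}

\end{document}
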